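\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Maximal Contact Symmetry of Second Order Equations\\ in Any Number of Variables}
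\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximal dimension of the contact symmetry algebra of a scalar second order equation of generic type in $n$ independent variables. For hyperbolic equations in the plane it is nine, by work of Vranceanu and The. We show that it is $16$ for $n=3$, $28$ for $n=4$, and $2^n+2n+3$ for $n\geq5$. For the larger class of nondegenerate equations of finite type the answer is the same when $3\leq n\leq5$, and is $2^n+3n-1$ when $n\geq6$. The last bound is attained only by $z_{11}\cdots z_{n-1,n-1}=z_{nn}^{\,n-5}$ and its real forms, an equation which at $n=2$ is Goursat's $rt^3={\rm const}$. The proofs rest on a sharp bound for all finite Tanaka prolongations of the Heisenberg algebra that contain the grading element.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35A30; 58J70; 17B66

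\section{Introduction}

This paper answers, in every number $n\geq3$ of independent variables, the question of how many contact symmetries a generic scalar second order partial differential equation (PDE) can have.

In the plane, hyperbolic equations are of Monge--Amp\`ere, Goursat or generic type \cite{GK}. The first class contains the wave equation, with its infinite-dimensional symmetry algebra. Vranceanu \cite{Vr} discovered that an equation in the last class has at most nine symmetries. The \cite{The08} gave a modern proof, corrected the list of maximally symmetric equations, and computed their symmetry algebras. One of them is the equation $3z_{xx}(z_{yy})^3+1=0$ studied by Goursat \cite{Go}. These results come from Cartan's equivalence method on a seven-dimensional manifold, and the computation gives little hint of what replaces the number nine in more variables.

For general $n$, an equation is a field of hypersurfaces in the Lagrangian Grassmannians of a contact distribution; see \cite{FHK,The12} for this point of view. Tanaka's theory \cite{Ta} (see also \cite{EG,Kr}) bounds its symmetry algebra by the prolongation of a subalgebra of $\f{csp}(2n)$, and says when that prolongation is finite-dimensional. It does not say how large a finite prolongation can be. The best understood case is that of equations invariant under simple Lie algebras \cite{AGMM,The18}, whose dimensions are at most quadratic in $n$. Finite type subalgebras of $\f{sp}(4,\R)$ were classified by Alekseevsky and Santi \cite{AS}, who found that their first prolongations always vanish. To our knowledge, no sharp bound was known for any $n\geq3$. It turns out that the answer is exponential in $n$, and that from $n=5$ on it is not given by a simple Lie algebra.

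In Section~\ref{sec:types} we define two classes of equations. \emph{Generic type} is an open condition on the first two derivatives of the equation with respect to the $z_{ij}$, and reduces to the classical notion for $n=2$. \emph{Finite type} is weaker. It says that the equation cannot be made independent of $z_{11}$ by a complex symplectic change of coordinates in a contact hyperplane. Our main result (Theorems~\ref{thm:main} and~\ref{thm:sharp}) is Table~\ref{tab:main}.

\begin{table}[h]\centering
\caption{Maximal dimension of the contact symmetry algebra.}\label{tab:main}
\vspace{1mm}
\begin{tabular}{|l|c|c|c|c|}\hline
Class of equations & $n=3$ & $n=4$ & $n=5$ & $n\geq6$\\ \hline\hline
generic type & $16$ & $28$ & $45$ & $2^n+2n+3$\\
nondegenerate, of finite type & $16$ & $28$ & $45$ & $2^n+3n-1$\\ \hline
\end{tabular}
\end{table}

Every entry is attained in every signature, in particular by hyperbolic equations. No homogeneity or constant rank assumption is made. For $n\geq6$ we also classify the equations with $2^n+3n-1$ symmetries (Theorem~\ref{thm:unique}): up to contact equivalence and real forms, there is only
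\begin{equation}\label{eq:model}
z_{11}z_{22}\cdots z_{n-1,n-1}=z_{nn}^{\,n-5}.
\end{equation}
At $n=2$ the number $2^n+3n-1$ is nine and \eqref{eq:model} is a form of Goursat's equation.

Section~\ref{sec:frozen} reduces the problem to one about graded Lie algebras of polynomials. The key step is in Section~\ref{sec:squares}. We show that a subalgebra of $\f{sp}(2n,\C)$ which consists of nilpotent matrices, none of rank one, degenerates to a space of quadrics in only $n$ variables, still with no element of rank one. B\'ezout's theorem then gives the leading term $2^n$. Section~\ref{sec:prolong} deduces a purely algebraic result (Theorem~\ref{thm:alg}): the largest finite prolongation of the $(2n+1)$-dimensional Heisenberg algebra that contains the grading element has dimension
\[
\max\{\,2^n+3n+1,\ (n+2)^2-1\,\}.
\]
In Section~\ref{sec:max} we bring in the nondegeneracy of the equation and prove the bounds of Table~\ref{tab:main}. Section~\ref{sec:models} treats the maximally symmetric equations. Three appendices contain the analytic reduction, some estimates of Hilbert functions, and the cases $n=3,4$.

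We work with germs in the real smooth category, and $n\geq3$ except in the algebraic results of Sections~\ref{sec:squares} and~\ref{sec:prolong}. Graded Lie algebras are complex unless the contrary is stated.

\section{Equations of generic type and of finite type}\label{sec:types}

Let $(x_i,z,p_i)$ be standard coordinates on $J^1=J^1(\R^n,\R)$, and let the symmetric matrix $P=(z_{ij})$ be the fibre coordinate of $J^2\to J^1$. An equation is a hypersurface $\E=\{F=0\}\subset J^2$ with $F'\neq0$. Here $F'$ and $F''$ denote derivatives with respect to $P$. Writing $\xi\eta$ for the symmetric product of covectors, put
\[
\sigma(\xi)=F'(\xi^2),\qquad Q(\xi)=F''(\xi^2,\xi^2).
\]
The quadratic form $\sigma$ is the symbol, and $\E$ is \emph{nondegenerate} if $\sigma$ is.

\begin{definition}
$\E$ is of \emph{generic type} at a point if $\sigma$ is nondegenerate there and $d\sigma\wedge dQ\neq0$ at every nonzero complex solution of $\sigma=Q=0$.
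\end{definition}

This is an open condition. By Euler's identity, it fails for a nondegenerate equation exactly when there is a complex covector $\xi\neq0$ such that
\begin{equation}\label{eq:singular}
\sigma(\xi)=0,\qquad F''(\xi\eta,\xi^2)=0\quad\text{whenever}\quad F'(\xi\eta)=0 .
\end{equation}

The fibres of $J^2\to J^1$ are affine charts of the Lagrangian Grassmannian, and contact transformations act on them by symplectic fractional linear maps. These maps permute the lines $t\mapsto P+t\xi^2$, and $\sigma$, $Q$ are the first two derivatives of $F$ along such lines. Hence $\sigma$, and $Q$ modulo $\sigma$, are invariant up to scale. After complexifying the Taylor series of $F$, the same holds for complex symplectic maps.

\begin{remark}
For $n=2$, generic type means that $\sigma$ and $Q$ have no common zero, i.e.\ each characteristic direction varies along its own line $P+t\xi^2$. In the hyperbolic case this is the condition $I_1I_2\neq0$ of \cite{The08}. At the other extreme, $Q\equiv0$ modulo $\sigma$ is the condition of complete exceptionality, which characterizes Monge--Amp\`ere equations; see \cite{GMM}.
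\end{remark}

Fix $o\in\E$. After a contact transformation we may assume that $o=(0,0,0,P_0)$. Let
\[
\Sigma=\{P: F(0,0,0,P)=0\}
\]
be the fibre through $o$. We shrink it around $P_0$ whenever necessary, and write $\sigma_P$ for the symbol at $P\in\Sigma$.

\begin{definition}
$\E$ is of \emph{finite type} at $o$ if there is no nonzero $(a,b)\in\C^{2n}$ such that $\sigma_P(a+Pb)=0$ for all $P\in\Sigma$ near $P_0$.
\end{definition}

For $a=(1,0,\dots,0)$ and $b=0$, the excluded identity says that $\Sigma$ does not involve $z_{11}$. Linear equations are never of finite type. The equation $\det(z_{ij})=1$ is of finite type, since $n\geq3$, but not of generic type.

\begin{lemma}\label{lem:gen-fin}
An equation of generic type at $o$ is of finite type at $o$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_P(a+Pb)=0$ on $\Sigma$. The set where $a+Pb=0$ is empty or has codimension at least $n$, so $\xi=a+Pb$ is nonzero at points of $\Sigma$ arbitrarily near $P_0$. Let $T=\xi\eta$ with $F'(T)=0$. Differentiating the identity along $T$ gives $F''(T,\xi^2)+2F'(\xi\cdot Tb)=0$. The second term vanishes, because $Tb$ is a combination of $\xi$ and $\eta$. Thus \eqref{eq:singular} holds, contrary to the openness of generic type.
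\end{proof}

\section{The frozen equation and its symmetry algebra}\label{sec:frozen}

Put $L_i=\partial_{x_i}+p_i\partial_z$ and $L^i=\partial_{p_i}$. The contact vector field with generating function $f$, and the corresponding bracket, are
\[
X_f=f\partial_z+\sum_i\big((L_if)L^i-(L^if)L_i\big),\qquad [f,g]=X_f(g)-f_z\,g .
\]
Let $D_i=L_i+\sum_jP_{ij}L^j$, and let $(\sigma^{ij})$ be the matrix of $\sigma$. Then $X_f$ is a \emph{symmetry} of $\E$ if
\begin{equation}\label{eq:det}
X_f(F)+\sum\sigma^{ij}D_iD_jf=0\quad\text{on }\E .
\end{equation}
We write $\Sym(\E)$ for the real Lie algebra of those germs $f$ which satisfy \eqref{eq:det} near $o$.

Give $x_i,p_i$ weight one and $z$ weight two. The complex polynomials form a graded Lie algebra $\f c=\bigoplus_{k\geq-2}\f c_k$, where $\f c_k$ has weight $k+2$. The grading element is $Z=2z-x\cdot p$, and
\[
\f c_{-2}=\C\cdot1,\qquad \f c_{-1}=V=\spn\{x_i,p_i\},\qquad \f c_0=S^2V\oplus\C Z .
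\]
We have $\ad(1)=\partial_z$. On polynomials independent of $z$ the bracket is the Poisson bracket, and $\ad V$ consists of all the partial derivatives. In particular $S^2V=\f{sp}(V)$. Its elements of rank one are the \emph{squares} $w^2$, $0\neq w\in V$.

Following \cite{BFKN}, we \emph{freeze} the first jet and consider the equation $\E^0$ given by $F(0,0,0,P)=0$. For $P\in\Sigma$ put $\D_P=\sum\sigma_P^{ij}D_iD_j$. The complexified algebra of polynomial symmetries of $\E^0$ is
\[
\g=\{f\in\f c:\ \D_Pf=0\text{ for all $P\in\Sigma$ near $P_0$}\}.
\]
It is graded and contains $\f c_{-2}$, $\f c_{-1}$ and $Z$. Put $\h=\g\cap S^2V$. For $q\in S^2V$, the function $\D_Pq$ is twice the pairing of $\sigma_P$ with the restriction of $q$ to the Lagrangian subspace $\Lambda_P=\{p=Px\}$. Thus
\begin{equation}\label{eq:conormal}
\langle\sigma_P,\,q|_{\Lambda_P}\rangle=0\qquad\text{for all }q\in\h,\ P\in\Sigma .
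\end{equation}
For $q=(a\cdot x+b\cdot p)^2$ the pairing is $\sigma_P(a+Pb)$. So $\E$ is of finite type exactly when $\h$ contains no square.

In that case $\g$ is finite-dimensional by Tanaka's criterion \cite[Corollary~2 of Theorem~11.1]{Ta}, which in our setting reads as follows: a graded subalgebra $\g\supset\f c_{-2}\oplus\f c_{-1}$ of $\f c$ is finite-dimensional if $\g\cap S^2V$ has no element of rank one. The next statement is of a standard kind. We prove it in Appendix~\ref{app:A}, since no regularity is being assumed.

\begin{proposition}\label{prop:reduce}
If $\E$ is of finite type at $o$, then $\dim\Sym(\E)\leq\dim\g$. If equality holds, then $\E$ and $\E^0$ are contact equivalent near $o$.
\end{proposition}

We will use \eqref{eq:conormal} in arbitrary complex Darboux coordinates on $V$, again called $x,p$. There we write $\Lambda_P=\{p=Ux\}$, and $\sigma$ is the conormal to $\Sigma$ in the chart $U$. The following lemma allows this.

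\begin{lemma}\label{lem:position}
Suppose that $\E$ is nondegenerate. For $P$ in a dense open subset of $\Sigma$, the subspace $\Lambda_P$ is transverse to finitely many given complex Lagrangian subspaces, and avoids a given subvariety of codimension at least two in the complex Lagrangian Grassmannian.
\end{lemma}

\begin{proof}
The complexified tangent spaces of $\Sigma$ are hyperplanes, so no open piece of $\Sigma$ lies in a subvariety of codimension two. The subspaces that meet a given Lagrangian subspace form a hypersurface, which is $\det U=0$ in suitable charts. At its smooth points the conormal is the adjugate of $U$, of rank one. Since $\sigma$ has rank $n$, no open piece of $\Sigma$ lies in this hypersurface either.
\end{proof}

\section{Nilpotent subalgebras without squares}\label{sec:squares}

For a subspace $\f u\subset S^2V$, let $\f u^{(k)}\subset S^{k+2}V$ be its $k$th prolongation, the space of polynomials whose derivatives of order $k$ all lie in $\f u$. Say that $\f u$ \emph{degenerates} to $\f u'$ if $\f u'$ is obtained from $\f u$ by finitely many passages to a limit of ${\rm GL}(V)$-translates in the Grassmannian. Then $\dim\f u'=\dim\f u$, and $\dim\f u^{(k)}\leq\dim\f u'^{(k)}$ by semicontinuity.

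Degeneration is a familiar way to bound spaces of nilpotent matrices; see e.g.\ \cite{DKK}. The difficulty here is that a limit will in general acquire squares. We avoid this by a parity argument.

\begin{theorem}\label{thm:degen}
Let $\f u\subset\f{sp}(V)$ be a subalgebra that consists of nilpotent endomorphisms and contains no square. Then $\f u$ degenerates to a subspace $A\subset S^2W$ containing no square, where $W\subset V$ is Lagrangian.
\end{theorem}

\begin{proof}
By Engel's theorem, $\f u$ preserves a Lagrangian subspace, say $W=\spn\{x_i\}$. Then $\f u\subset S^2W\oplus\spn\{x_ip_j\}$, and the second summand is $\f{gl}(W)$. Rescale $p\mapsto tp$ and let $t\to\infty$. The limit is $A\oplus\f d$, where $A=\f u\cap S^2W$ and $\f d$ is the image of $\f u$ in $\f{gl}(W)$. This pair has the following property:
\begin{quote}
$(*)$\quad $\f d$ is a Lie algebra of nilpotent endomorphisms of $W$, and $A\subset S^2W$ is $\f d$-stable and contains no square.
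\end{quote}
It suffices to show that if $\f d\neq0$, then $A\oplus\f d$ degenerates to a pair satisfying $(*)$ with smaller $\f d$.

Let $W_0\subset W$ be the common kernel of $\f d$. Engel's theorem for $W/W_0$ gives $w\in W$ with $0\neq\f dw\subset W_0$. Put
\[
\f d'=\{\delta\in\f d:\delta w=0\},\qquad A'=A+w\cdot\f dw .
\]
The subalgebra $\f d'$ annihilates $w\cdot\f dw$, so it preserves $A'$.

Fix $\delta\in\f d$ with $\delta w\neq0$. Define the \emph{height} of a nonzero class in $S^2W/A$ as the largest $j$ such that $\delta^j$ does not annihilate it. If $0\neq u\in W$ and $k$ is maximal with $\delta^ku\neq0$, then
\[
\delta^{2k}(u^2)=\tbinom{2k}{k}(\delta^ku)^2\notin A,\qquad \delta^{2k+1}(u^2)=0 .
\]
So every square has even height. On the other hand,
\[
\delta(w\cdot\delta w)=(\delta w)^2\notin A,\qquad\delta^2(w\cdot\delta w)=0,
\]
so $w\cdot\delta w$ has height one. It is therefore congruent modulo $A$ neither to zero nor to a square. Hence $A'=A\oplus w\cdot\f dw$ contains no square, and $(A',\f d')$ satisfies $(*)$.

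Finally, $\exp(t\ad w^2)$ fixes $A$ and sends $\delta\in\f d$ to $\delta-2t\,w\cdot\delta w$. As $t\to\infty$, the image of $A\oplus\f d$ tends to $A'\oplus\f d'$.
\end{proof}

Let $\ell_n=\sum_{j\geq3}\binom nj=2^n-1-n-\binom n2$.

\begin{corollary}\label{cor:hilbert}
Let $\f u$ be as in Theorem~{\rm\ref{thm:degen}}, let $d=\dim\f u$, and let $\ell(\f u)=\sum_{k\geq1}\dim\f u^{(k)}$. Then:
\begin{enumerate}\itemsep=0pt
\item[1)] $d\leq\binom n2$ and $\dim\f u^{(k)}\leq\binom n{k+2}$, so that $\ell(\f u)\leq\ell_n$;
\item[2)] if $d\leq2$, then $\ell(\f u)=0$;
\item[3)] if $n=4$ and $d<6$, then $\ell_4-\ell(\f u)\geq3$;
\item[4)] if $n\geq5$ and $d<\binom n2$, then $\ell_n-\ell(\f u)\geq\binom n2-d+n-3$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may replace $\f u$ by $A\subset S^2W$. Let $I\subset S(W^*)$ be the ideal generated by $A^\perp$. Then $A^{(j-2)}$ is dual to $(S(W^*)/I)_j$. As $A$ has no square, the quadrics in $A^\perp$ have no common zero in $\mathbb{P}W$. So $I$ contains a regular sequence of $n$ quadrics, whose quotient has Hilbert series $(1+t)^n$. This proves 1).

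By 1) applied to a plane in $W$, a nonzero cubic in $A^{(1)}$ involves at least three variables. It thus has three independent first derivatives, which proves 2). Parts 3) and 4) are proved in Appendix~\ref{app:B}.
\end{proof}

\section{The largest finite prolongation}\label{sec:prolong}

In this section $\g\subset\f c$ is any graded subalgebra that contains $\f c_{-2}$, $\f c_{-1}$ and $Z$, and for which $\h=\g\cap S^2V$ has no square. By Tanaka's criterion it is finite-dimensional.

An ideal of $\g$ is graded, and the only elements of $\f c$ commuting with $V$ are the constants. Therefore
\begin{equation}\label{eq:ideal}
\text{every nonzero ideal of $\g$ contains $1$.}
\end{equation}
If $\g$ is semisimple, it is thus simple with a contact grading. Each simple Lie algebra of rank at least two has exactly one such grading up to conjugacy \cite{Ya}. Type $C$ is excluded, since it has $\h=\f{sp}(V)$. The remaining possibilities are in Table~\ref{tab:simple}, and all have dimension at most $(n+2)^2-1$.

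\begin{table}[h]\centering
\caption{The simple cases.}\label{tab:simple}
\vspace{1mm}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\g$ & $\f{sl}_{n+2}$ & $\f{so}_{n+4}$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline\hline
$n$ & $\geq1$ & $\geq3$ & $2$ & $7$ & $10$ & $16$ & $28$\\
$\dim\g$ & $(n+2)^2-1$ & $\binom{n+4}2$ & $14$ & $52$ & $78$ & $133$ & $248$\\ \hline
\end{tabular}
\end{table}

\subsection{A dimension formula}

Suppose that $\g$ is not simple, with radical $\f r$ and nilradical $\n$. A semisimple derivation preserves some Levi factor \cite{Mo}, so there is a graded Levi decomposition $\g=\s\oplus\f r$.

By \eqref{eq:ideal} we have $\s_{-2}=0$, and so $\s=\s_{-1}\oplus\s_0\oplus\s_1$ by duality under the Killing form. The subspace $\s_{-1}\subset V$ is isotropic. Since $[Z,\f r]\subset\n$, we have $\f r_k=\n_k$ for $k\neq0$. Applying \eqref{eq:ideal} to the centre of $\n$ shows that the elements of $\n$ do not depend on $z$. It follows that $\n_0$ is an ideal of $\h$ consisting of nilpotent endomorphisms, and that $\n_k\subset\n_0^{(k)}$ for $k\geq1$.

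Let $\f b$ be a Borel subalgebra of $\h$, and let $\f u\subset\f b$ be the ideal of nilpotent endomorphisms. Let $\rho$ be the number of positive roots of $[\s_0,\s_0]$, which is a Levi factor of $\h$. Put
\begin{gather*}
m=\dim\s_{-1},\qquad d=\dim\n_0,\qquad r=\dim\f b/\f u,\qquad \ell=\sum_{k\geq1}\dim\n_k,\\
\beta=\tbinom{n+1}2-\dim\f b,\qquad \gamma=\ell_n-\ell .
\end{gather*}
By Lie's theorem and Corollary~\ref{cor:hilbert},
\begin{equation}\label{eq:ineq}
m\leq n,\qquad r\leq n,\qquad d+\rho\leq\dim\f u\leq\tbinom n2,\qquad\beta\geq0,\qquad\gamma\geq0 .
\end{equation}
Since $\dim\h=\dim\f b+\rho$, adding up the graded pieces gives
\begin{equation}\label{eq:dim}
\dim\g=2n+2+\dim\h+m+\ell=2^n+2n+1+m+\rho-\beta-\gamma .
\end{equation}

\subsection{Algebras of product form}

\begin{lemma}\label{lem:product}
Suppose that $d=\binom n2$ and $m\geq2$. Then either $\gamma\geq2^{m-1}-1$, or $\gamma=0$ and there are Darboux coordinates $x_1,\dots,x_m,y_1,\dots,y_{n-m},p,q$ on $V$ such that
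\begin{gather}
\n_0=\spn\{x_ix_j\ (i\neq j),\ x_iy_a\}\oplus\f k_0,\qquad \f k_0\subset S^2Y,\qquad Y=\spn\{y_a\},\label{eq:n0}\\
4x_ip_i-x\cdot p-y\cdot q\in\h\qquad(i=1,\dots,m).\label{eq:torus}
\end{gather}
If $m=n$, the second alternative holds.
\end{lemma}

In the second case we say that $\g$ has \emph{product form}.

\begin{proof}
By \eqref{eq:ineq}, $\rho=0$. So $\s_0$ is a Cartan subalgebra of $\s$, every root has degree $\pm1$, and $\s$ is a sum of $m$ copies of $\f{sl}_2$. Choose standard triples $(e_i,h_i,f_i)$ with $f_i\in\s_{-1}$. We decompose $\n$ as an $\s$-module.

The element $1$ is annihilated by $f_i$ and lies in $[f_i,V]$. So it is a lowest weight vector, with $[h_i,1]=-k_i$ for an integer $k_i\geq1$. The elements $x_i=[e_i,1]$ lie in the centre of $\n$ and satisfy $[f_i,x_j]=k_i\delta_{ij}$. Comparing dimensions, $\n_{-1}$ is the symplectic orthogonal of $\spn\{x_i\}$. Hence
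\[
\n_{-1}=\spn\{x_i\}\oplus V',\qquad V'=\spn\{x_i,f_i\}^\perp,
\]
where $V'$ is symplectic of dimension $2n'$, $n'=n-m$. The elements of $\n$ commute with the $x_i$, so they are polynomials in the $x_i$ and $V'$. The central ones are polynomials in the $x_i$ alone.

The operator $T_i=\ad h_i+k_i$ is a derivation of $S(V)$, with $T_ix_j=2\delta_{ij}x_j$. If $k_i\geq2$, then $[e_i,x_i]$ is a nonzero central element of $T_i$-weight four. It is then a multiple of $x_i^2$, which is impossible. So $k_i=1$ for all $i$, and $\ad f_i$ acts on $\n$ as $\partial/\partial x_i$.

The lowest weight vectors of $\n$ therefore form the subalgebra $\f k=\n\cap S(V')$, which contains $V'$. On $\f k$ the weights of $\ad h_i$ are nonpositive integers, so those of $T_i$ are at most one. The $T_i$-weights of a dual pair in $V'$ add up to one, so they are $0$ and $1$. Thus all $T_i$-weights on $\f k$ lie in $\{0,1\}$. A weight vector in $\f k$ generates a module of dimension $2^b$, where $b$ is the number of its weights that vanish.

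Now count. The element $1$ contributes $2^m$ to $\dim\n$. Each of the $n'$ dual pairs in $V'$ contributes $2^b+2^{m-b}\leq2^m+1$. By Corollary~\ref{cor:hilbert} for $\f k_0\subset\f{sp}(V')$, the part of $\f k$ of polynomial degree $j\geq2$ has dimension at most $\binom{n'}j$, and each of its basis vectors contributes at most $2^m$. These upper bounds add up to $2^n+n'$. On the other hand,
\[
\dim\n=1+(2n-m)+\tbinom n2+\ell=2^n+n'-\gamma .
\]
If any of the bounds is not attained, at least $2^{m-1}-1$ is lost. This cannot happen for $n'=0$.

Suppose that all the bounds are attained, so that $\gamma=0$. Then $V'=Y\oplus Y^*$, where all the $T_i$ vanish on $Y$ and equal one on $Y^*$. Moreover $\f k_0\subset S^2Y$ has dimension $\binom{n'}2$. Comparing weights and applying $\ad f_i$, we get $[e_i,x_j]=x_ix_j$ for $i\neq j$ and $[e_i,y]=x_iy$ for $y\in Y$. A dimension count gives \eqref{eq:n0}. Take $p_i=-f_i$, and let $q$ be the basis of $Y^*$ dual to $y$. The element $h_i-\frac12Z\in\h$ acts on $V$ as $T_i-\frac12$, so it is a nonzero multiple of \eqref{eq:torus}.
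\end{proof}

\begin{proposition}\label{prop:alt}
Let $n\geq5$ and let $\g$ be non-simple. Then either $\dim\g\leq2^n+2n+4-\beta$, or $\g$ has product form with $m\geq4$ and $\dim\g=2^n+2n+1+m-\beta$.
\end{proposition}

\begin{proof}
By \eqref{eq:dim}, the first alternative means that $m+\rho-\gamma\leq3$. If $d<\binom n2$, then Corollary~\ref{cor:hilbert} and \eqref{eq:ineq} give $\gamma\geq\rho+n-3$, which suffices. If $d=\binom n2$, then $\rho=0$. The first alternative then holds when $m\leq3$, and also when $m\geq4$ and $\gamma\geq2^{m-1}-1$. Lemma~\ref{lem:product} completes the proof.
\end{proof}

Let $\g^{\max}\subset\f c$ be spanned by the $2^n$ multilinear monomials in $x_1,\dots,x_n$, by $z$, and by $p_i$, $x_ip_i$, $x_i(z-x_ip_i)$ for $i=1,\dots,n$. This is the Lie algebra $(\C\oplus\f{sl}_2^{\,n})\ltimes(\C^2)^{\otimes n}$, of dimension $2^n+3n+1$, and it contains no square.

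\begin{theorem}[{\bf Largest finite prolongation}]\label{thm:alg}
Let $n\geq1$. Let $\g\subset\f c$ be a graded subalgebra that contains $\f c_{-2}$, $\f c_{-1}$ and $Z$, and no square. Then
\[
\dim\g\leq\max\{\,2^n+3n+1,\ (n+2)^2-1\,\}.
\]
The bound is attained by $\f{sl}_{n+2}$ for $n\leq5$ and by $\g^{\max}$ for $n\geq5$. For $n\geq6$ it is attained only by $\g^{\max}$, up to ${\rm Sp}(V)$.
\end{theorem}

\begin{proof}
The simple cases are in Table~\ref{tab:simple}. For $\f{sl}_{n+2}$ we have $\h=\f{gl}_n$ acting on $\C^n\oplus\C^{n*}$, with no element of rank one. Let $\g$ be non-simple. For $n\leq4$, \eqref{eq:ineq} and \eqref{eq:dim} give $\dim\g\leq2^n+3n+1+\binom n2\leq(n+2)^2-1$.

For $n\geq5$, Proposition~\ref{prop:alt} gives $\dim\g\leq2^n+3n+1$, with equality only for product form with $m=n$. In that case \eqref{eq:n0} and \eqref{eq:torus} span a subspace of dimension $\binom{n+1}2$. This is all of $\h$, so $\g_0=\g^{\max}_0$. The full Tanaka prolongation of this $\g_0$ contains both $\g$ and $\g^{\max}$ and obeys the same bound. Hence $\g=\g^{\max}$.
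\end{proof}

\section{Maximal symmetry}\label{sec:max}

We return to the algebra $\g$ of Section~\ref{sec:frozen}, and assume that $\E$ is nondegenerate and of finite type at $o$.

\begin{lemma}\label{lem:borel}
A Borel subalgebra $\f b$ of $\h$ has dimension less than $\binom{n+1}2$. In particular $\beta\geq1$, and $\g\not\cong\f{sl}_{n+2}$.
\end{lemma}

\begin{proof}
Otherwise $r=n$ and $\dim\f u=\binom n2$. Since $r=n$, the algebra $\f b$ contains a regular semisimple element of $\f{sp}(V)$, and hence a Cartan subalgebra. In suitable Darboux coordinates, $\f b$ is then spanned by all the $x_ip_i$ and by some of the $x_ix_j$ and $x_ip_j$ with $i<j$. It cannot contain both $x_ix_j$ and $x_ip_j$, whose bracket is $x_i^2$. So it contains exactly one of them for each $i<j$.

By Lemma~\ref{lem:position}, choose $P\in\Sigma$ such that all principal minors of $U$ are nonzero. We show by induction that each column $v_i$ of $\sigma$ vanishes. Let $J=\{j\geq i: x_ip_j\in\f b\}$. The $j$th entry of $v_i$ vanishes for $j<i$ by induction and symmetry. It vanishes for $j>i$, $j\notin J$, by \eqref{eq:conormal} for $x_ix_j$. For $j\in J$, \eqref{eq:conormal} for $x_ip_j$ reads $(Uv_i)_j=0$. As the principal minor on $J$ is nonzero, $v_i=0$. Thus $\sigma=0$, a contradiction.
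\end{proof}

\begin{lemma}\label{lem:prodPDE}
Suppose that $\g$ has product form.
\begin{enumerate}\itemsep=0pt
\item[1)] If $m=n$, then $n=4$.
\item[2)] If $m=n-1$, then $n\neq5$, and $U_{11}\cdots U_{n-1,n-1}U_{nn}^{\,5-n}$ is locally constant and nonzero on a dense open subset of $\Sigma$.
\item[3)] If $m\geq4$ and $n\geq5$, then $\E$ is not of generic type at $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:product}, at points where all $U_{aa}\neq0$. Let $U'$ and $\sigma'$ be the blocks corresponding to the variables $y$. By \eqref{eq:conormal} and \eqref{eq:n0}, $\sigma={\rm diag}(\sigma^{11},\dots,\sigma^{mm})\oplus\sigma'$. Then \eqref{eq:torus} gives
\[
\sigma^{11}U_{11}=\dots=\sigma^{mm}U_{mm}=:t,\qquad \tr(\sigma'U')=(4-m)t ,
\]
and $t\neq0$ by nondegeneracy. For $m=n$ this forces $n=4$. For $m=n-1$ we get $\sigma^{nn}U_{nn}=(5-n)t$. So $n\neq5$, and $\sigma$ is proportional to the logarithmic differential of the product in 2).

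For 3), regard $x_5,\dots,x_m$ as further variables $y$. Now $\dim Y=n-4$, and $B=\n_0\cap S^2Y$ has codimension $n-4$ in $S^2Y$ and contains no square. The sum of the first four elements \eqref{eq:torus} is $-4\,y\cdot q$.

Work with the complexified Taylor series of $F$ at a point of $\Sigma$. The elements of $\n_0$ act by translations of $U$, so $F$ can be chosen invariant under them. The restriction of $y\cdot q$ to $\Lambda_P$ is congruent to $U'$ modulo $\n_0$. Hence
\begin{equation}\label{eq:euler}
F'(U')=0\quad\text{on }\Sigma .
\end{equation}
By Lemma~\ref{lem:position} we may take the point, arbitrarily near $P_0$, so that $U'\notin B$. (For $n=5$ this just says that $U_{55}\neq0$.)

The map $Y\to S^2Y/B$, $\xi\mapsto\xi^2$, is a homogeneous map between spaces of equal dimension with no nontrivial zero. It is therefore onto, and $U'\equiv\xi^2$ modulo $B$ for some $\xi\neq0$ in $Y$. By \eqref{eq:euler}, $\sigma(\xi)=0$. Let $T=\xi\eta$ with $F'(T)=0$, and let $T'$ be its $y$-block. Then $T-T'\in\n_0$, so $F'(T')=0$. Differentiating \eqref{eq:euler} along $T$ gives
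\[
0=F''(T,U')+F'(T')=F''(T,\xi^2).
\]
Thus \eqref{eq:singular} holds at points arbitrarily near $o$.
\end{proof}

\begin{theorem}[{\bf Symmetry bounds}]\label{thm:main}
Let $\E$ be a scalar second order equation in $n\geq3$ variables which is nondegenerate and of finite type at $o$. Then $\dim\Sym(\E)$ is at most
\[
16\quad(n=3),\qquad 28\quad(n=4),\qquad 45\quad(n=5),\qquad 2^n+3n-1\quad(n\geq6).
\]
These bounds hold in particular for equations of generic type. For those, $\dim\Sym(\E)\leq2^n+2n+3$ for all $n\geq5$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gen-fin} and Proposition~\ref{prop:reduce} it suffices to bound $\dim\g$. The cases $n=3,4$ are in Appendix~\ref{app:C}. Let $n\geq5$. If $\g$ is simple, Table~\ref{tab:simple} and Lemma~\ref{lem:borel} give $\dim\g<2^n+2n+3$. If it is not, Proposition~\ref{prop:alt} and Lemma~\ref{lem:borel} give
\begin{equation}\label{eq:alt}
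\dim\g\leq2^n+2n+3,\quad\text{or}\quad \g\text{ has product form},\ \ m\geq4,\ \ \dim\g\leq2^n+2n+m .
\end{equation}
By Lemma~\ref{lem:prodPDE}, the second case does not occur for generic type or for $n=5$. For $n\geq6$ it requires $m\leq n-1$.
\end{proof}

For equations with no dependence on the first jet, the finite type hypothesis can be removed.

\begin{corollary}
The contact symmetry algebra of a nondegenerate equation $F(z_{ij})=0$ in $n\geq3$ variables is either infinite-dimensional, or has dimension at most the number in the last row of Table~{\rm\ref{tab:main}}.
\end{corollary}

\begin{proof}
If $w^2\in\h$, then $\D_P(w^k)=\binom k2w^{k-2}\,\D_P(w^2)=0$ for all $k\geq2$. The real and imaginary parts of all the $w^k$ are then symmetries. Otherwise Theorem~\ref{thm:main} applies.
\end{proof}

\section{The maximally symmetric case}\label{sec:models}

\subsection{Model equations}

For nonzero real $a_1,\dots,a_n$, consider the equation
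\begin{equation}\label{eq:family}
|z_{11}|^{a_1}\cdots|z_{nn}|^{a_n}=1
\end{equation}
at a point where no $z_{ii}$ vanishes. With $F=\sum a_i\log|z_{ii}|$ we have
\[
\sigma=\sum a_i\frac{\xi_i^2}{z_{ii}},\qquad Q=-\sum a_i\frac{\xi_i^4}{z_{ii}^2}.
\]
So the equation is nondegenerate, and every signature occurs for a suitable choice of the signs of the $z_{ii}$.

\begin{proposition}\label{prop:family}
Equation \eqref{eq:family} is of finite type. It is of generic type if and only if no nonempty subfamily of the $a_i$ has sum zero. It has at least $2^n+2n+k$ independent symmetries, where $k$ is the number of indices $i$ with $4a_i=\sum_ja_j$.
\end{proposition}

\begin{proof}
As $n\geq3$, no ratio $z_{ii}/z_{jj}$ with $i\neq j$ is locally constant on $\Sigma$. Suppose that $\sigma_P(c+Pb)=0$ on $\Sigma$. The coefficient of $z_{ij}^2$ gives $a_ib_j^2/z_{ii}+a_jb_i^2/z_{jj}=0$, so $b=0$. In logarithmic coordinates on $\Sigma$, the $1/z_{ii}$ are distinct exponentials up to constant factors. They are thus linearly independent, and $c=0$.

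At $\xi\neq0$, the differentials $dQ$ and $d\sigma$ are dependent exactly when the nonzero numbers among the $\xi_i^2/z_{ii}$ are all equal. For such $\xi$, the equation $\sigma(\xi)=0$ says that the $a_i$ with $\xi_i\neq0$ have sum zero.

A function $f$ is a symmetry if $\sum a_jD_j^2f/z_{jj}=0$. This holds for the $2^n$ multilinear monomials in $x$, and for $p_1,\dots,p_n$. For $f=cz+\sum c_ix_ip_i$ we have $D_j^2f=(c+2c_j)z_{jj}$, which gives $n$ more symmetries. For $f=x_i(z-x_ip_i)$ we have $D_j^2f=(1-4\delta_{ij})x_iz_{jj}$, so $f$ is a symmetry exactly when $4a_i=\sum_ja_j$.
\end{proof}

Table~\ref{tab:models} lists the exponents that we need.

\begin{table}[h]\centering
\caption{Maximally symmetric equations of the form \eqref{eq:family}.}\label{tab:models}
\vspace{1mm}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $(a_1,\dots,a_n)$ & $k$ & Generic type? & $\dim\Sym$\\ \hline\hline
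$3$ & $(1,1,2)$ & $2$ & yes & $16$\\
$4$ & $(1,1,1,1)$ & $4$ & yes & $28$\\
$\geq5$ & $(1,1,1,\frac1{n-3},\dots,\frac1{n-3})$ & $3$ & yes & $2^n+2n+3$\\
$\geq6$ & $(1,\dots,1,5-n)$ & $n-1$ & no & $2^n+3n-1$\\ \hline
\end{tabular}
\end{table}

Together with Theorem~\ref{thm:main}, this proves:

\begin{theorem}\label{thm:sharp}
Every bound in Theorem~{\rm\ref{thm:main}} is attained, for every signature of the symbol.
\end{theorem}

\subsection{Normal forms}

\begin{theorem}\label{thm:unique}
Let $n\geq6$, and let $\E$ be nondegenerate and of finite type at $o$, with $\dim\Sym(\E)=2^n+3n-1$. Then at each point of a dense open subset of a neighbourhood of $o$, the equation $\E$ is locally contact equivalent to
\begin{equation}\label{eq:realforms}
\prod_{j=1}^{k}\Big((z_{2j-1,2j-1}-z_{2j,2j})^2+4z_{2j-1,2j}^2\Big)\prod_{i=2k+1}^{n-1}|z_{ii}|=|z_{nn}|^{n-5}
\end{equation}
at a point where no factor vanishes, for some $k$ with $0\leq2k\leq n-1$. Conversely, at such points each equation \eqref{eq:realforms} has exactly $2^n+3n-1$ independent symmetries.
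\end{theorem}

\begin{proof}
We have $\dim\Sym(\E)=\dim\g$, so by Proposition~\ref{prop:reduce} we may assume that $\E=\E^0$. By \eqref{eq:alt} and Lemma~\ref{lem:prodPDE}, $\g$ has product form with $m=n-1$, and $\Sigma$ is given generically by
\[
U_{11}\cdots U_{n-1,n-1}U_{nn}^{\,5-n}={\rm const}\neq0 .
\]
The algebra $\g$ is defined over $\R$, and the graded Levi factor $\s$ can be chosen to be defined over $\R$. Complex conjugation then permutes the simple ideals of $\s$ and preserves the lines $Y$ and $Y^*$. So we can take $y,q$ real, and the pairs $(x_i,p_i)$ either real or exchanged in twos by conjugation.

Taking real and imaginary parts gives real Darboux coordinates, and a real linear symplectic map is induced by a contact transformation. For a conjugate pair of coordinates, $U_{ii}U_{jj}$ becomes a positive multiple of a factor in the first product of \eqref{eq:realforms}. The remaining constant is removed by scaling $z$, since the total degree in the $z_{ij}$ is $4\neq0$.

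Conversely, \eqref{eq:realforms} is taken to \eqref{eq:model} by a complex linear change of $x$ and a scaling of $z$. The two equations therefore have isomorphic algebras $\g$. The real polynomials in $\g$ are symmetries, and Theorem~\ref{thm:main} shows that there are no others.
\end{proof}

\section{Concluding remarks}

The main results are these:
\begin{itemize}\itemsep=0pt
\item The sharp symmetry bound is known for equations of generic type, and for nondegenerate equations of finite type, in every number of variables $n\geq3$.
\item For $n\geq6$, the maximally symmetric equation of finite type is unique over $\C$, and it extends Goursat's equation.
\item For $n\geq6$, the largest finite prolongation of the Heisenberg algebra containing the grading element is $(\C\oplus\f{sl}_2^{\,n})\ltimes(\C^2)^{\otimes n}$, which is larger than every simple one.
\end{itemize}

Some questions remain open:
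\begin{enumerate}\itemsep=0pt
\item We have not classified the maximally symmetric equations of generic type, nor those of finite type for $n\leq5$. Uniqueness fails there. For instance, when $n\geq5$ the exponents $a_4,\dots,a_n$ in the third row of Table~\ref{tab:models} may be any positive numbers with sum one.
\item How many symmetries can an equation of finite type have if it is not equivalent to its frozen equation?
\item The maximally symmetric equations in the plane are Darboux integrable \cite{The08}. Does \eqref{eq:model} have any comparable property?
\end{enumerate}

\appendix

\section{Reduction to the frozen equation}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $\mathcal U=\bigoplus\mathcal U_k$ be the algebra of operators generated by the $L_i$ and $L^i$, each of degree one. It is the enveloping algebra of the Heisenberg algebra, and $(B,f)\mapsto(Bf)(0)$ is a perfect pairing between $\mathcal U_k$ and $\f c_{k-2}$.

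Let $f\in\Sym(\E)$, and let $P\in\Sigma$ be near $P_0$. Extend $P$ to a local section of $\E\to J^1$, and restrict \eqref{eq:det} to it. This gives
\begin{equation}\label{eq:section}
(\D_P+R_P)f=0,
\end{equation}
where $R_P$ is a combination of elements of $\mathcal U_0$, $\mathcal U_1$, $\mathcal U_2$ with smooth coefficients, and the coefficients of $\mathcal U_2$ vanish at the origin.

Suppose that the Taylor series of $f$ has a nonzero term of lowest weight, say $f_k$ of weight $k$. Then $R_Pf$ has weight at least $k-1$, so $\D_Pf_k=0$. Hence $f_k\in\g$.

Suppose instead that the Taylor series vanishes. Choose $k$ with $\g_{k-2}=0$. By duality, $\mathcal U_k$ has a basis of operators $B\D_P$ with $B\in\mathcal U_{k-2}$ and $P$ near $P_0$. Apply these operators $B$ to \eqref{eq:section}, and invert a matrix that equals the identity at the origin. Near the origin, every derivative of $f$ of degree $k$ is then a linear combination, with smooth coefficients, of derivatives of lower degree. So the derivatives of degree less than $k$ satisfy a homogeneous linear ODE along each integral curve of an $L_i$ or $L^i$. Broken integral curves join the origin to all nearby points, and so $f=0$.

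Thus the graded algebra associated with the weight filtration of $\Sym(\E)$ embeds in the real part $\g^\R$ of $\g$. This proves the inequality.

If equality holds, some symmetry has leading term $Z$. Its adjoint action has distinct eigenvalues on the graded pieces, so its eigenspaces split the filtration. Sending each eigenvector to its leading term is an isomorphism $\Sym(\E)\to\g^\R$ of filtered Lie algebras. Both algebras act transitively on $J^1$ near the origin, and both isotropy subalgebras consist of the elements of weight at least two. Hence the isomorphism is induced by a local diffeomorphism $\phi$ fixing the origin.

The differential of $\phi$ is the identity on the contact hyperplane at the origin. By transitivity, $\phi$ is a contact transformation, and its prolongation fixes the fibre of $J^2$ over the origin pointwise. The image of $\E$ is then a $\g^\R$-invariant equation with fibre $\Sigma$ at the origin. By transitivity again, it is $\E^0$.
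\end{proof}

\section{Estimates of Hilbert functions}\label{app:B}

We prove parts 3) and 4) of Corollary~\ref{cor:hilbert}. They are weak estimates of the Cayley--Bacharach type discussed in \cite{EGH}, and we do not use any of the conjectures made there.

Let $R$ be the quotient of $S(W^*)$ by a regular sequence of $n$ quadrics in $I$. Then $\dim R_j=\binom nj$, and multiplication $R_j\times R_{n-j}\to R_n$ is a perfect pairing. We first claim that
\begin{equation}\label{eq:mult}
\dim(aR_1)\geq n-j\qquad\text{for }0\neq a\in R_j .
\end{equation}
Let $J\subset R_1$ be the annihilator of $a$, and let $t=\dim J$. The ring $R/JR$ is an Artinian quotient of a polynomial ring in $n-t$ variables by quadrics, so it vanishes above degree $n-t$. It is nonzero in degree $n-j$, because $a$ pairs nontrivially with that degree. Hence $t\leq j$, which is \eqref{eq:mult}.

Since $d<\binom n2$, the ideal $I$ contains a quadric $q$ that is nonzero in $R$. Put $\gamma_j=\binom nj-\dim A^{(j-2)}$, so that $\gamma_j\geq\dim(qR)_j$. By \eqref{eq:mult} and induction,
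\[
\gamma_j\geq n-j+1\qquad(3\leq j\leq n).
\]
For $n=4$ this gives $\gamma_3+\gamma_4\geq3$, which is 3).

Let $n\geq5$. The maps $q:R_{n-3}\to R_{n-1}$ and $q:R_1\to R_3$ are transposes of each other, so $\gamma_{n-1}\geq n-2$. Therefore
\begin{equation}\label{eq:high}
\sum_{j\geq4}\gamma_j\geq\tbinom{n-2}2+n-4 .
\end{equation}
Adding $\gamma_3\geq n-2$ gives $\sum_{j\geq3}\gamma_j\geq\binom n2-3$. This proves 4) when $d\geq n$.

For $d\leq n-1$ we use Macaulay's theorem \cite[Theorem~4.2.10]{BH}: if $d=\binom a2+b$ with $0\leq b<a$, then $\dim A^{(1)}\leq d^{\langle2\rangle}=\binom{a+1}3+\binom{b+1}2$. The difference $d^{\langle2\rangle}-d$ is nondecreasing in $d$, and $d\leq n-1\leq\binom{n-2}2+1$. So $\dim A^{(1)}\leq d+\binom{n-2}3$, that is, $\gamma_3\geq(n-2)^2-d$. With \eqref{eq:high} we obtain
\[
\sum_{j\geq3}\gamma_j-\Big(\tbinom n2-d+n-3\Big)\geq n^2-6n+6>0 .
\]

\section{Three and four independent variables}\label{app:C}

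We complete the proof of Theorem~\ref{thm:main} by showing that $\dim\g\leq16$ for $n=3$ and $\dim\g\leq28$ for $n=4$.

\subsection*{The simple case}

By Table~\ref{tab:simple} and Lemma~\ref{lem:borel}, $\g=\f{so}_{n+4}$. For $n=4$ this has dimension $28$.

For $n=3$ it does not occur. Indeed, $\h=\f{sl}_2\oplus\f{so}_3$ is spanned by $x\cdot x$, $x\cdot p$, $p\cdot p$ and the $x_ip_j-x_jp_i$. So \eqref{eq:conormal} says that
\[
\tr\sigma=\tr(\sigma U)=\tr(\sigma U^2)=0,\qquad \sigma U=U\sigma .
\]
The complex symmetric $3\times3$ matrices with an eigenspace of dimension at least two have codimension two. By Lemma~\ref{lem:position} we may assume that $U$ is not one of them. Then $\sigma$ is a polynomial in $U$, so $\tr\sigma^k=0$ for all $k\geq1$. Thus $\sigma$ is nilpotent, contrary to nondegeneracy.

\subsection*{A rank estimate}

From now on $\g$ is not simple, and $\beta\geq1$. We claim that
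\begin{equation}\label{eq:rank}
\ell=0\ \text{ and }\ m>0\quad\Longrightarrow\quad r\geq\rank\s>\rank[\s_0,\s_0].
\end{equation}
If $\ell=0$, then $\ad Z$ has negative trace on $\n$, so $Z\notin\s$. A Cartan subalgebra of $\s$ lying in $\s_0$ spans with $Z$ a toral subalgebra of dimension $\rank\s+1$. Intersecting it with $\h$ gives the first inequality. The second holds because the grading element $Z_{\s}$ of $\s$ is a nonzero central element of $\s_0$.

\subsection*{The case $n=4$}

Here $\ell_4=5$, and \eqref{eq:dim} gives $\dim\g\leq24+m+\rho-\gamma$ with $m\leq4$. We have $\rho\leq6-d$, and Corollary~\ref{cor:hilbert} gives $\gamma\geq3$ for $d\leq5$ and $\gamma=5$ for $d\leq2$. So $\rho\leq\gamma$, and $\dim\g\leq28$, unless $d=0$ and $\rho=6$.

In that case $\dim\f u=6$, so $r\leq3$. If $m>0$, then by \eqref{eq:rank} the algebra $[\s_0,\s_0]$ has rank at most two and six positive roots. It is then $G_2$, which has no nontrivial symplectic representation of dimension eight. So $m=0$ and $\dim\g\leq25$.

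\subsection*{The case $n=3$}

Here $\dim\g=8+\dim\f b+\rho+m+\ell$, with $\dim\f b\leq5$ and $\ell\leq1$. If $d=3$, then $\rho=0$, and $m\leq2$ by Lemmas~\ref{lem:product} and~\ref{lem:prodPDE}. Hence $\dim\g\leq16$.

Let $d\leq2$, so that $\ell=0$. We must show that $\dim\f b+\rho+m\leq8$. We may assume that $\rho+m\geq4$, and then $\rho\geq1$ and $m\geq1$.

Suppose that $r=3$. Then $\h$ contains a Cartan subalgebra of $\f{sp}(V)$. Its roots are short, since long root vectors are squares. We may assume that $\pm(\varepsilon_1-\varepsilon_2)$ are among them, and then $\pm(\varepsilon_1+\varepsilon_2)$ are not. Any further root involves $\varepsilon_3$, and reflecting it in $\varepsilon_1-\varepsilon_2$ gives another. This would make $\dim\f b\geq6$. So $\dim\f b=4$ and $\rho=1$, and the bound holds.

Suppose that $r\leq2$. By \eqref{eq:rank}, $[\s_0,\s_0]$ has rank one and $\s$ has rank two. So $\rho=1$ and $m=3$, which forces $\s=\f{so}_5$. The algebra $[\s_0,\s_0]=\f{so}_3$ acts on $V$ as on $\C^3\otimes\C^2$, and its centralizer in $\f{sp}(V)$ is $\f{sl}_2$.

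If $\dim\f b=5$, the radical of $\h$ is a three-dimensional $\f{so}_3$-module. It contains a nonzero invariant vector, namely a combination of $Z$ and $Z_{\s}$. All irreducible summands of $S^2V$ have odd dimension, so this module is trivial. It is then a three-dimensional solvable subalgebra of $\f{sl}_2$, which is impossible. Hence $\dim\f b\leq4$ and $\dim\g\leq16$.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AGMM} Alekseevsky D.V., Gutt J., Manno G., Moreno G., Lowest degree invariant 2nd order PDEs over rational homogeneous contact manifolds, arXiv:1606.02633.

\bibitem{AS} Alekseevsky D.V., Santi A., Homogeneous symplectic 4-manifolds and finite dimensional Lie algebras of symplectic vector fields on the symplectic 4-space, arXiv:1803.08750.

\bibitem{BFKN} Berjawi S., Ferapontov E.V., Kruglikov B.S., Novikov V.S., Second-order PDEs in 3D with Einstein--Weyl conformal structure, arXiv:2104.02716.

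\bibitem{BH} Bruns W., Herzog J., Cohen--Macaulay rings, Cambridge University Press, Cambridge, 1993.

\bibitem{DKK} Draisma J., Kraft H., Kuttler J., Nilpotent subspaces of maximal dimension in semi-simple Lie algebras, {\it Compos. Math.} {\bf 142} (2006), 464--476.

\bibitem{EG} Eastwood M., Gover A.R., Prolongation on contact manifolds, arXiv:0910.5519.

\bibitem{EGH} Eisenbud D., Green M., Harris J., Cayley--Bacharach theorems and conjectures, {\it Bull. Amer. Math. Soc.} {\bf 33} (1996), 295--324.

\bibitem{FHK} Ferapontov E.V., Hadjikos L., Khusnutdinova K.R., Integrable equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian Grassmannian, arXiv:0705.1774.

\bibitem{GK} Gardner R.B., Kamran N., Characteristics and the geometry of hyperbolic equations in the plane, {\it J. Differential Equations} {\bf 104} (1993), 60--116.

\bibitem{Go} Goursat E., Le\c{c}ons sur l'int\'egration des \'equations aux d\'eriv\'ees partielles du second ordre, Vol.~2, Hermann, Paris, 1898.

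\bibitem{GMM} Gutt J., Manno G., Moreno G., Completely exceptional 2nd order PDEs via conformal geometry and BGG resolution, {\it J. Geom. Phys.} {\bf 113} (2017), 86--103.

\bibitem{Kr} Kruglikov B., Finite-dimensionality in Tanaka theory, arXiv:1002.0803.

\bibitem{Mo} Mostow G.D., Fully reducible subgroups of algebraic groups, {\it Amer. J. Math.} {\bf 78} (1956), 200--221.

\bibitem{Ta} Tanaka N., On differential systems, graded Lie algebras and pseudo-groups, {\it J. Math. Kyoto Univ.} {\bf 10} (1970), 1--82.

\bibitem{The08} The D., Contact geometry of hyperbolic equations of generic type, {\it SIGMA} {\bf 4} (2008), 058.

\bibitem{The12} The D., Conformal geometry of surfaces in the Lagrangian--Grassmannian and second order PDE, arXiv:1009.1364.

\bibitem{The18} The D., Exceptionally simple PDE, arXiv:1603.08251.

\bibitem{Vr} Vranceanu G., La g\'eom\'etrisation des \'equations aux d\'eriv\'ees partielles du second ordre, {\it J. Math. Pures Appl.} {\bf 16} (1937), 361--374.

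\bibitem{Ya} Yamaguchi K., Differential systems associated with simple graded Lie algebras, {\it Adv. Stud. Pure Math.} {\bf 22} (1993), 413--494.

\end{thebibliography}

\end{document}
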